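# A short proof of Okounkov's binomial formula for Koornwinder polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short algebraic proof of Okounkov's binomial formula. The proof includes the two facts on which the formula rests: the extra vanishing of the $BC_n$ interpolation polynomials and the identification of their top terms. The only tool is Koornwinder's original difference operator. It depends linearly on a cubic polynomial, and we choose this cubic to vanish at one box of a Young diagram. Duality of Koornwinder polynomials, the combinatorial formula, the Pieri rule and the Cauchy identity follow in a paragraph each.

## 1. Introduction

### 1.1. The theorem

Partitions have at most $n$ parts and are identified with their diagrams. We write $\nu\lessdot\mu$ if $\mu$ is obtained from $\nu$ by adding one box, and we call that box $\mu/\nu$. The conjugate of $\mu$ is $\mu'$.

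Let $q,t,s$ be algebraically independent elements of a field $\mathbb F$ of characteristic zero. Let $\Lambda_n$ be the algebra of symmetric polynomials over $\mathbb F$ in $X_i=x_i+x_i^{-1}$, $1\le i\le n$, filtered by total degree. These are the Laurent polynomials invariant under $W=S_n\ltimes\mathbb Z_2^n$. If $\deg f\le k$, let
$$[f]_k=\lim_{r\to\infty}r^{-k}f(rx).$$
This is the degree $k$ part of $f$, with each $X_i$ replaced by $x_i$. Put
$$\langle x;y\rangle=x+x^{-1}-y-y^{-1}=x^{-1}(1-x/y)(1-xy).$$

The *node* of a partition $\lambda$ is the point $sq^\lambda t^\delta=(sq^{\lambda_i}t^{n-i})_{i=1}^n$. We write $f(\lambda)$ for the value of $f$ there. A box $(i,j)$ has the *weight* $z_{(i,j)}=sq^{j-1}t^{n-i}$, so distinct boxes have distinct weights. Finally, put
$$H_\mu=\prod_{(i,j)\in\mu}\big\langle sq^{\mu_i}t^{n-i};\ sq^{j-1}t^{n-\mu'_j}\big\rangle\ne0 .$$

**Theorem A** (Okounkov). *For each $\mu$ there is a unique $R_\mu=R_\mu(x;s)\in\Lambda_n$ of degree at most $|\mu|$ such that $R_\mu(\mu)=H_\mu$ and*
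$$R_\mu(\lambda)=0\quad\text{whenever }\mu\not\subset\lambda .$$
*Its top term $[R_\mu]_{|\mu|}$ is the Macdonald polynomial $P_\mu(x;q,t)$.*

Now let $q,t,a,b,c,d$ be indeterminates, and put $\alpha=\sqrt{abcd/q}$. Let $K_\lambda(x)=K_\lambda(x;a,b,c,d)$ be the monic Koornwinder polynomial.

**Theorem B** (Okounkov's binomial formula). *The values $K_\mu(at^\delta)$ are nonzero, and*
$$\frac{K_\lambda(x)}{K_\lambda(at^\delta)}=\sum_{\mu\subset\lambda}\frac{R_\mu(\alpha q^\lambda t^\delta;\alpha)}{R_\mu(\alpha q^\mu t^\delta;\alpha)}\cdot\frac{R_\mu(x;a)}{K_\mu(at^\delta)} .$$

In the notation of [O1], we have $(a,b,c,d)=(a_1,-a_2,q^{1/2}a_3,-q^{1/2}a_4)$ and $\alpha=a_1'$, while
$$P^*_\mu(x;q,t,s)=(st^{n-1})^{-|\mu|}R_\mu(st^\delta x;s),\qquad H(\mu,n;q,t,s)=(st^{n-1})^{-|\mu|}H_\mu .$$
Theorem A is therefore the existence of the polynomials of [O1, Definitions 1.1 and 1.2] together with [O1, Theorem 4.1]. Theorem B is [O1, Theorem 7.1], for all $n$ and with all six parameters free.

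### 1.2. Earlier proofs

Okounkov [O1] constructs $R_\mu$ by a multiple $q$-integral. He finds its top term from a second $q$-integral representation, proved in [O2]. He then derives Theorem B from van Diejen's $n$ commuting difference operators and their behaviour at the nodes [D1, D2]. Later he reproved Theorem A by a residue analysis and a singular limit of a Bethe-type sum [O4].

The simplest proof of both theorems that I know is due to Rains [R]. He obtains Theorem A from auxiliary difference operators that have $2^n$ terms and also shift $s$. For Theorem B he takes the binomial sum, with explicit product coefficients, as a definition. He shows that his operators act on these sums by shifting the parameters, and uses their adjoints to prove orthogonality for Koornwinder's weight. See [K2] for a survey.

### 1.3. What is new

The theorems are Okounkov's. The contribution here is the proof in Sections 2–5, which rests on two steps that I have not found in the literature.

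1. Koornwinder's own operator proves the extra vanishing, once its cubic coefficient is allowed to vary. The same argument shows that the operator is bidiagonal in the basis $R_\mu$ (Proposition 3).
2. That argument also gives a two-term identity for each diamond in Young's lattice. By this identity, the eigenvalue equation for $K_\lambda$ is a rescaling of the one-box Pieri rule.

The proof uses no integral, no inner product, no higher commuting operator, no parameter-shifting operator and no Hecke algebra. The coefficients of the two recurrences never have to be computed.

The other ingredients are known, and I prove them for completeness. Section 2 follows Sahi's interpolation argument as presented in [O3]. The vanishing of operator coefficients at the boundary of the set of partitions is used in [D2, KS, R]. The one-box Pieri rule goes back to Okounkov and Olshanski; see [CS, Lemma 3.1]. For $n=1$, a pair of bidiagonal operators is familiar from the theory of Leonard pairs [T].

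### 1.4. Facts quoted

Let $T_i$ be the shift $x_i\mapsto qx_i$. From [M, VI.3–4] we use the following basic properties of Macdonald polynomials.

**(M1)** The $P_\lambda$ form a basis of the symmetric polynomials. Each is homogeneous of degree $|\lambda|$ and contains $x^\lambda$ with coefficient $1$. They are eigenfunctions of
$$M_{q,t}=\sum_i\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}\,(T_i-1)$$
with the distinct eigenvalues $\sum_i t^{n-i}(q^{\lambda_i}-1)$.

**(M2)** We have $P_\lambda(x;q^{-1},t^{-1})=P_\lambda(x;q,t)$ and $x_1\cdots x_nP_\lambda=P_{\lambda+1^n}$. Setting $x_n=0$ in $P_\lambda$ gives $P_\lambda(x_1,\dots,x_{n-1})$ if $\lambda_n=0$, and $0$ otherwise.

About $K_\lambda$ we use only its defining eigenvalue equation, stated as (K) in Section 3.

## 2. Interpolation

**Lemma 1.** *An element of $\Lambda_n$ of degree at most $k$ is determined by its values at the partitions of size at most $k$. These values can be prescribed arbitrarily.*

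*Proof.* The two dimensions agree, so it suffices to show that $f=0$ if all these values vanish. We use induction on $n$ and $k$. The cases $n=0$ and $k<0$ are trivial.

The nodes with $\lambda_n=0$ are the nodes for $(n-1,st)$ followed by the coordinate $s$. By induction, $f(x_1,\dots,x_{n-1},s)=0$. By symmetry, $f=g\prod_i\langle x_i;s\rangle$ with $g\in\Lambda_n$ and $\deg g\le k-n$.

The node of $\lambda+1^n$ is the node of $\lambda$ for $(n,qs)$, and the product does not vanish there. By induction, $g=0$. ∎

We now *define* $R_\mu$ as the element of degree at most $|\mu|$ with $R_\mu(\mu)=H_\mu$ that vanishes at all other partitions of size at most $|\mu|$. By Lemma 1, the $R_\mu$ with $|\mu|\le k$ form a basis of the elements of degree at most $k$. In particular $\deg R_\mu=|\mu|$. Moreover,
$$R_\mu(x;s)=R_{\mu-1^n}(x;qs)\prod_i\langle x_i;s\rangle\qquad\text{if }\mu_n>0, \tag{1}$$
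$$R_\mu(x_1,\dots,x_{n-1},s;s)=R_\mu(x_1,\dots,x_{n-1};st)\qquad\text{if }\mu_n=0. \tag{2}$$
Indeed, in each case both sides satisfy the same interpolation conditions. The normalizations in (1) agree because the first column contributes $\prod_i\langle sq^{\mu_i}t^{n-i};s\rangle$ to $H_\mu$, and the other columns contribute $H_{\mu-1^n}$ at the parameter $qs$. Those in (2) agree because $H_\mu$ depends on $n$ and $s$ only through $st^n$.

## 3. Koornwinder's operator with a free cubic

For any polynomial $p(x)=p_0+p_1x+p_2x^2+p_3x^3$, put
$$D_p=\sum_{i=1}^n\Big(p(x_i)A_i(x)(T_i-1)+p(x_i^{-1})A_i(x^{-1})(T_i^{-1}-1)\Big),$$
where
$$A_i(x)=\frac{1-sx_i}{(1-x_i^2)(1-qx_i^2)}\prod_{j\ne i}\frac{(1-tx_ix_j)(1-tx_i/x_j)}{(1-x_ix_j)(1-x_i/x_j)} .$$

**(K)** For $s=a$ and $p(x)=(1-bx)(1-cx)(1-dx)$, this is Koornwinder's operator [K1]. The polynomial $K_\lambda\in\Lambda_n$ contains $x^\lambda$ with coefficient $1$ and satisfies $D_pK_\lambda=E_\lambda K_\lambda$, where
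$$E_\lambda=\sum_i\Big(\alpha^2t^{2n-i-1}(q^{\lambda_i}-1)+t^{i-1}(q^{-\lambda_i}-1)\Big).$$

**Lemma 2.** *Let $f\in\Lambda_n$ have degree at most $k$.*

*(a) $D_pf$ lies in $\Lambda_n$ and has degree at most $k$, with*
$$[D_pf]_k=t^{n-1}\big(p_0M_{q^{-1},t^{-1}}-q^{-1}sp_3M_{q,t}\big)[f]_k .$$
*In particular, $D_p$ lowers the degree if $p_0=p_3=0$.*

*(b) There are nonzero constants $A_{\lambda/\kappa}$, independent of $p$ and $f$, such that*
$$(D_pf)(\kappa)=\sum_{\lambda\gtrdot\kappa}p(z_{\lambda/\kappa})A_{\lambda/\kappa}f(\lambda)+\big(\text{a linear combination of the }f(\eta),\ \eta\subset\kappa\big).$$

*Proof.* (a) The rational function $D_pf$ is $W$-invariant. The difference $(T_i^{\pm1}-1)f$ is divisible by $\langle q^{\pm1}x_i;x_i\rangle$, hence by $1-qx_i^{\pm2}$. The remaining denominators divide the Weyl denominator
$$\Delta=\prod_i(x_i-x_i^{-1})\prod_{i<j}\langle x_i;x_j\rangle .$$
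So $\Delta D_pf$ is an anti-invariant Laurent polynomial, and is therefore divisible by $\Delta$. Thus $D_pf\in\Lambda_n$.

Now replace $x$ by $rx$ and let $r\to\infty$. The coefficients of $T_i-1$ and $T_i^{-1}-1$ tend respectively to
$$-q^{-1}sp_3t^{n-1}\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}\qquad\text{and}\qquad p_0\prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j}.$$
This gives the degree bound and the formula.

(b) Let $x$ be the node of $\kappa$. No denominator vanishes at $x$.

The only factor of $A_i(x)$ that can vanish is $1-tx_i/x_{i-1}$, for $i>1$. It vanishes exactly when $\kappa_{i-1}=\kappa_i$. So $A_i(x)\neq0$ exactly when adding a box to row $i$ gives a partition $\lambda$. In that case $x_i=z_{\lambda/\kappa}$, and we set $A_{\lambda/\kappa}=A_i(x)$.

If no box can be removed from row $i$, then $A_i(x^{-1})=0$. The vanishing factor is $1-tx_{i+1}/x_i$ for $i<n$, and $1-s/x_n$ for $i=n$. ∎

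## 4. The key step

For $\nu\lessdot\mu$ put
$$\gamma_{\mu/\nu}=A_{\mu/\nu}H_\mu/H_\nu\ne0 .$$
A *diamond* consists of partitions $\nu\lessdot\mu\lessdot\lambda$ and $\nu\lessdot\kappa\lessdot\lambda$ with $\mu\ne\kappa$. In a diamond, $\nu=\mu\cap\kappa$ and $\lambda=\mu\cup\kappa$, and opposite sides add the same box.

**Proposition 3.**

*(i) $R_\mu(\lambda)=0$ whenever $\mu\not\subset\lambda$.*

*(ii) In every diamond, $A_{\lambda/\kappa}R_\mu(\lambda)=\gamma_{\mu/\nu}R_\nu(\kappa)$.*

*(iii) For every $p$ and $\mu$ there is a scalar $\varepsilon_\mu(p)$ such that*
$$D_pR_\mu=\varepsilon_\mu(p)R_\mu+\sum_{\nu\lessdot\mu}p(z_{\mu/\nu})\gamma_{\mu/\nu}R_\nu .$$

*Proof.* Given $\mu$, put
$$G_p=D_pR_\mu-\sum_{\nu\lessdot\mu}p(z_{\mu/\nu})\gamma_{\mu/\nu}R_\nu .$$
By Lemma 2(b),
$$G_p(\kappa)=\sum_{\lambda\gtrdot\kappa}p(z_{\lambda/\kappa})A_{\lambda/\kappa}R_\mu(\lambda)-\sum_{\nu\lessdot\mu}p(z_{\mu/\nu})\gamma_{\mu/\nu}R_\nu(\kappa)+\cdots, \tag{3}$$
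where the dots stand for a linear combination of the $R_\mu(\eta)$ with $\eta\subset\kappa$.

Suppose $|\kappa|<|\mu|$. Then the dots vanish. Each of the two sums equals $p(z_{\mu/\kappa})A_{\mu/\kappa}H_\mu$ if $\kappa\lessdot\mu$, and is zero otherwise. So $G_p(\kappa)=0$. If $p_0=p_3=0$, then also $\deg G_p<|\mu|$ by Lemma 2(a). Lemma 1 therefore gives
$$G_p=0\qquad\text{whenever }p_0=p_3=0. \tag{4}$$

Call a value $R_\sigma(\tau)$ *forbidden* if $\sigma\not\subset\tau$. Let $\kappa$ be any partition that misses some box $\square$ of $\mu$. If $\mu\setminus\kappa$ has more than one box, every value in (3) is forbidden. If $\mu\setminus\kappa=\{\square\}$, exactly two values are not forbidden, namely those with $\lambda=\mu\cup\kappa$ and $\nu=\mu\cap\kappa$. Both carry the same factor $p(z_\square)$. Hence
$$G_p(\kappa)=p(z_\square)\,C+\big(\text{the terms of (3) with forbidden values}\big), \tag{5}$$
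where $C$ does not depend on $p$. In the first case $C=0$. In the second case $C=A_{\lambda/\kappa}R_\mu(\lambda)-\gamma_{\mu/\nu}R_\nu(\kappa)$.

(i) Suppose that some forbidden value $R_\mu(\lambda)$ is nonzero. Among all choices of $n,s,\mu,\lambda$, take one with $(n,|\lambda|,\lambda_n)$ lexicographically minimal. If $\lambda_n=0$, then (1) and (2) show that $R_\mu(\lambda)$ is either zero or a forbidden value in $n-1$ variables. So $\lambda_n>0$.

Let $\kappa$ be $\lambda$ with one box removed from row $n$, and pick $\square\in\mu\setminus\lambda$. Apart from $R_\mu(\lambda)$, each forbidden value in (3) is taken at a partition of size less than $|\lambda|$, or at one of size $|\lambda|$ with last part $\lambda_n-1$. These values vanish by minimality. Now take
$$p(x)=x(x-z_\square).$$
Equations (4) and (5) give $0=p(z_{\lambda/\kappa})A_{\lambda/\kappa}R_\mu(\lambda)$. Since $\square\notin\lambda$, we have $p(z_{\lambda/\kappa})\ne0$. So $R_\mu(\lambda)=0$, a contradiction.

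(ii) By (i), equation (5) now reads $G_p(\kappa)=p(z_\square)C$. Taking $p(x)=x$ and using (4), we get $C=0$.

(iii) Since $C=0$, we have $G_p(\kappa)=0$ for every $p$ and every $\kappa\not\supset\mu$. As $\deg G_p\le|\mu|$, Lemma 1 shows that $G_p$ is a multiple of $R_\mu$. ∎

**Proof of Theorem A.** Uniqueness follows from Lemma 1, and the vanishing is Proposition 3(i).

By Proposition 3(iii) with $p(x)=x^3$ and Lemma 2(a), the top term of $R_\mu$ is an eigenfunction of $M_{q,t}$. By (M1) it equals $\theta P_\sigma$ for some scalar $\theta$ and partition $\sigma$. We show that it equals $P_\mu$ by induction on $n+|\mu|$, using (M2). The case $n=0$ is trivial.

If $\mu_n>0$, then by (1) the top term is $x_1\cdots x_nP_{\mu-1^n}=P_\mu$. If $\mu_n=0$, then (2) gives
$$\theta P_\sigma(x_1,\dots,x_{n-1},0)=P_\mu(x_1,\dots,x_{n-1}),$$
so $\sigma=\mu$ and $\theta=1$. ∎

## 5. Proof of the binomial formula

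**Step 1: the one-box Pieri rule.** Let $e=X_1+\dots+X_n$. The polynomial $(e-e(\nu))R_\nu$ has degree $|\nu|+1$ and vanishes at all partitions of size at most $|\nu|$. By Lemma 1 and Proposition 3(i),
$$(e-e(\nu))R_\nu=\sum_{\mu\gtrdot\nu}\beta_{\mu/\nu}R_\mu,\qquad \beta_{\mu/\nu}=\frac{(e(\mu)-e(\nu))R_\nu(\mu)}{H_\mu}. \tag{6}$$
Taking top terms gives $(x_1+\dots+x_n)P_\nu=\sum_\mu\beta_{\mu/\nu}P_\mu$. Hence $\beta_{\mu/\nu}$ *does not depend on $s$*.

**Step 2: a rescaling.** In a diamond we have $e(\lambda)-e(\mu)=e(\kappa)-e(\nu)$, because both differences come from the same box. Multiply Proposition 3(ii) by this number and divide by $H_\kappa$. This gives the first identity below, and exchanging $\mu$ and $\kappa$ gives the second:
$$\gamma_{\lambda/\kappa}\beta_{\lambda/\mu}=\gamma_{\mu/\nu}\beta_{\kappa/\nu},\qquad \gamma_{\kappa/\nu}\beta_{\mu/\nu}=\gamma_{\lambda/\mu}\beta_{\lambda/\kappa}.$$
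Multiplying them, we obtain
$$\frac{\beta_{\lambda/\mu}}{\gamma_{\lambda/\mu}}\cdot\frac{\beta_{\mu/\nu}}{\gamma_{\mu/\nu}}=\frac{\beta_{\lambda/\kappa}}{\gamma_{\lambda/\kappa}}\cdot\frac{\beta_{\kappa/\nu}}{\gamma_{\kappa/\nu}} . \tag{7}$$

For the rest of this section take $s=a$ and $p(x)=(1-bx)(1-cx)(1-dx)$. Define scalars $h_\mu$ recursively by $h_\varnothing=1$ and
$$h_\mu=\frac{\alpha t^{n-1}\beta_{\mu/\nu}}{p(z_{\mu/\nu})\gamma_{\mu/\nu}}\,h_\nu\qquad(\nu\lessdot\mu). \tag{8}$$
This is consistent. Two different partitions $\mu,\kappa\lessdot\lambda$ form a diamond with $\mu\cap\kappa$. The two routes through it add the same two boxes, so by (7) they give the same value of $h_\lambda$.

**Step 3: the eigenfunction.** Fix $\lambda$ and put $r_\mu=R_\mu(\alpha q^\lambda t^\delta;\alpha)$. This is zero unless $\mu\subset\lambda$. The eigenvalue in (K) can be written as
$$E_\mu=\alpha t^{n-1}\big(e(\alpha q^\mu t^\delta)-e(\alpha t^\delta)\big).$$
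So (6), taken with the parameter $\alpha$ and evaluated at $\alpha q^\lambda t^\delta$, says that
$$(E_\lambda-E_\nu)\,r_\nu=\alpha t^{n-1}\sum_{\mu\gtrdot\nu}\beta_{\mu/\nu}r_\mu . \tag{9}$$

Put
$$F=\sum_{\mu}h_\mu r_\mu R_\mu(x;a).$$
In Proposition 3(iii) we have $\varepsilon_\mu(p)=E_\mu$, by Lemma 2(a), Theorem A, (M1) and (M2). By (8) and (9), the coefficient of $R_\nu$ in $D_pF$ is therefore
$$E_\nu h_\nu r_\nu+\sum_{\mu\gtrdot\nu}p(z_{\mu/\nu})\gamma_{\mu/\nu}h_\mu r_\mu
=h_\nu\Big(E_\nu r_\nu+\alpha t^{n-1}\sum_{\mu\gtrdot\nu}\beta_{\mu/\nu}r_\mu\Big)=E_\lambda h_\nu r_\nu .$$
Thus $D_pF=E_\lambda F$.

The operator $D_p$ is triangular in the basis $R_\mu$, and its diagonal entries $E_\mu$ are distinct. So $F$ is a multiple of $K_\lambda$. Comparing coefficients of $x^\lambda$ gives $F=h_\lambda r_\lambda K_\lambda$.

At $x=at^\delta$ only the term $\mu=\varnothing$ of $F$ survives, so $F(at^\delta)=1$. Hence $K_\lambda(at^\delta)\ne0$, and
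$$\frac{K_\lambda(x)}{K_\lambda(at^\delta)}=\sum_{\mu\subset\lambda}h_\mu\,R_\mu(\alpha q^\lambda t^\delta;\alpha)\,R_\mu(x;a),\qquad
h_\lambda=\frac1{R_\lambda(\alpha q^\lambda t^\delta;\alpha)\,K_\lambda(at^\delta)} . \tag{10}$$
The second formula holds for every partition. Substituting it for each $h_\mu$ in the first proves Theorem B. ∎

## 6. Consequences

Nothing in this section is needed for Theorems A and B.

### 6.1. Duality

In [O1] the following symmetry is deduced only when $\alpha=a$, a case due to van Diejen [D2]. The general case was proved by Sahi [S] with the double affine Hecke algebra, and again by Rains [R].

**Corollary 4.** *Let $\widetilde K_\nu$ be the Koornwinder polynomial with the dual parameters $(\alpha,ab/\alpha,ac/\alpha,ad/\alpha)$. Then*
$$\frac{K_\lambda(aq^\nu t^\delta)}{K_\lambda(at^\delta)}=\frac{\widetilde K_\nu(\alpha q^\lambda t^\delta)}{\widetilde K_\nu(\alpha t^\delta)} .$$

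*Proof.* Passing to the dual parameters exchanges $a$ and $\alpha$ and fixes $ab,ac,ad$. By (10), it suffices to show that it fixes $h_\mu$.

Take $p(x)=x$ and replace $x$ by $rx$. In $D_p$, the coefficient of $T_i-1$ is $O(r^{-2})$. The coefficient of $T_i^{-1}-1$ is
$$(rx_i)^{-1}\prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j}+O(r^{-2}).$$
So $[D_pR_\mu]_{|\mu|-1}$ does not depend on $s$. By (4) it equals $\sum_{\eta\lessdot\mu}z_{\mu/\eta}\gamma_{\mu/\eta}P_\eta$. Hence $z_{\mu/\eta}\gamma_{\mu/\eta}\in\mathbb Q(q,t)$.

For $s=a$, write $z_{\mu/\eta}=a\zeta$, where $\zeta$ is a monomial in $q$ and $t$. By (8), the ratio $h_\mu/h_\eta$ is an element of $\mathbb Q(q,t)$ times
$$\frac{a\alpha}{(1-ab\zeta)(1-ac\zeta)(1-ad\zeta)},$$
and this is unchanged by passing to the dual parameters. ∎

For $n=1$ this computation gives $h_m=(a\alpha)^mq^{m^2}/(q,ab,ac,ad;q)_m$. Formula (10) is then the usual ${}_4\phi_3$ series for the Askey–Wilson polynomials.

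### 6.2. Branching, Pieri and Cauchy formulas

We recover Theorems 5.1, 5.2, 6.1 and 6.2 of [O1] by a shortened form of Okounkov's zero counting. As in [O1], the constants come from the corresponding identities for Macdonald polynomials [M, VI.5–7]:
$$P_\mu(u,x_2,\dots,x_n)=\sum_\nu\psi_{\mu/\nu}u^{|\mu|-|\nu|}P_\nu(x_2,\dots,x_n),$$
$$P_\mu\prod_i(x_i-u)=\sum_\lambda\psi'_{\lambda/\mu}(-u)^{n+|\mu|-|\lambda|}P_\lambda,$$
$$\prod_{i\le n,\ j\le m}(x_i-y_j)=\sum_{\mu\subset(m^n)}(-1)^{|\tilde\mu|}P_\mu(x;q,t)P_{\tilde\mu}(y;t,q).$$
Here $\psi$ is supported on horizontal strips, $\psi'$ is supported on vertical strips, and $\tilde\mu=(n-\mu'_m,\dots,n-\mu'_1)$.

**Corollary 5.** *With the same parameter $s$ throughout,*
$$R_\mu(u,x_2,\dots,x_n)=\sum_{\nu\subset\mu,\ \nu_n=0}\psi_{\mu/\nu}\prod_{\square\in\mu\setminus\nu}\langle u;z_\square\rangle\ R_\nu(x_2,\dots,x_n), \tag{11}$$
$$R_\mu\prod_i\langle x_i;u\rangle=\sum_{\mu\subset\lambda\subset\mu+1^n}\psi'_{\lambda/\mu}\prod_{i:\,\lambda_i=\mu_i}\langle sq^{\mu_i}t^{n-i};u\rangle\ R_\lambda, \tag{12}$$
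$$\prod_{i\le n,\ j\le m}\langle x_i;y_j\rangle=\sum_{\mu\subset(m^n)}(-1)^{|\tilde\mu|}R_\mu(x)\,R^\vee_{\tilde\mu}(y). \tag{13}$$
*Here $z_\square$ is the weight for $n$ variables, and $R^\vee$ is $R$ in $m$ variables with $q$ and $t$ exchanged.*

*Proof.* If $f=\sum f_\nu R_\nu$, then $f(\nu)=\sum_{\eta\subset\nu}f_\eta R_\eta(\nu)$. By induction on $\nu$ we obtain:

**(N)** $f_\nu$ is a linear combination of the values $f(\eta)$, $\eta\subset\nu$, with coefficients independent of $f$.

*Proof of (11).* The coefficient $f_\nu(u)$ of $R_\nu$ is a polynomial in $u+u^{-1}$ of degree at most $|\mu|-|\nu|$. Let $\square=(i,j)\in\mu\setminus\nu$ and $\eta\subset\nu$. For any $\lambda_1\ge\dots\ge\lambda_{i-1}\ge j-1$, the sequence
$$(\lambda_1,\dots,\lambda_{i-1},j-1,\eta_i,\dots,\eta_{n-1})$$
is a partition that misses $\square$, so $R_\mu$ vanishes at its node. The first $i-1$ coordinates of these nodes range over a Zariski dense set, so they may be replaced by arbitrary values. The $i$-th coordinate is $z_\square$. The remaining ones are the last $n-i$ coordinates of the node of $\eta$ in $n-1$ variables.

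By symmetry, $R_\mu(z_\square,x_2,\dots,x_n)$ therefore vanishes at $\eta$. By (N), $f_\nu(z_\square)=0$. So $f_\nu$ is divisible by $\prod_{\square\in\mu\setminus\nu}\langle u;z_\square\rangle$. The degree of this product is at least $|\mu|-|\nu|$, with equality only if $\nu\subset\mu$. Hence $f_\nu$ is a constant multiple of the product if $\nu\subset\mu$, and zero otherwise. Top terms give the constant.

*Proof of (12).* By (N), the coefficient of $R_\lambda$ is a linear combination of the products $\prod_i\langle sq^{\eta_i}t^{n-i};u\rangle$ with $\mu\subset\eta\subset\lambda$. So it vanishes unless $\mu\subset\lambda$, and it is divisible by the product displayed in (12). Its degree is at most
$$n+|\mu|-|\lambda|\le\#\{i:\lambda_i=\mu_i\},$$
and equality holds here only if $\lambda\subset\mu+1^n$. Again top terms give the constant.

*Proof of (13).* Expand the left side in the products $R_\mu(x)R^\vee_\nu(y)$. Only pairs with $|\mu|+|\nu|\le mn$ occur, and top terms give the coefficients with $|\mu|+|\nu|=mn$. By (N) in each set of variables, it remains to show that the left side vanishes at the pair of nodes $(\mu,\nu)$ whenever $|\mu|+|\nu|<mn$.

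In the $n\times m$ rectangle, at most $|\mu|$ cells $(i,j)$ have $\mu_i>m-j$, and at most $|\nu|$ have $\nu_j>n-i$. So some cell satisfies both $\mu_i\le m-j$ and $\nu_j\le n-i$. Take such a cell with $i+j$ maximal. Both inequalities are then equalities, since otherwise $j$ or $i$ could be increased. Hence $x_i=sq^{m-j}t^{n-i}=y_j$, and the product vanishes. ∎

Iterating (11) gives the combinatorial formula
$$R_\mu(x;s)=\sum_T\psi_T\prod_{(i,j)\in\mu}\big\langle x_{T(i,j)};\ sq^{j-1}t^{\,n+1-i-T(i,j)}\big\rangle .$$
The sum is over fillings $T$ of $\mu$ by $1,\dots,n$ that decrease weakly along rows and strictly down columns. The weight $\psi_T$ is the product of the $\psi$'s of the horizontal strips of $T$.

The $q$-integral representation [O1, Theorem 3.1], from which Okounkov derived these results, is neither used nor reproved here.
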